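\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\AGammaL}{A\Gamma L}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\D}{D}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{A short proof of the classification of soluble extremely primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
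The soluble extremely primitive groups were determined by Lee and Verret, who corrected earlier work of Mann, Praeger and Seress. Their proof uses Passman's classification of soluble $3/2$-transitive groups and a computer calculation. We give a one-page proof from Schur's lemma and the basic theory of finite fields. We also shorten the proof of their theorem on regular linear spaces with an extremely primitive group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and linear spaces are finite. A primitive permutation group that is not regular is called \emph{extremely primitive} when a point stabiliser is primitive on every one of its nontrivial orbits. The natural actions of $\Sym_n$ for $n\geq 3$ and of $\PGL_2(q)$ are familiar examples. The notion goes back to Manning~\cite{Manning}, and the groups in question are now all known \cite{MPS,BPS1,BPS2,BT,BT2,BL}.

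The soluble case was first treated by Mann, Praeger and Seress~\cite{MPS}. Lee and Verret~\cite{LV} noticed that the conditions found there are necessary but not sufficient, and supplied the missing one. Our main aim is to give a short, elementary proof of their result. A prime $t$ is a \emph{primitive prime divisor} of $p^d-1$ if the prime $p$ has multiplicative order $d$ modulo $t$.

\begin{theorem}[{\cite[Theorem 1.1]{LV}}]\label{theo:main}
Up to permutation isomorphism, the soluble extremely primitive groups are exactly the groups $V\rtimes H\leq\AGammaL_1(p^d)$, with $p$ prime, $d\geq 1$, $V=\FF_{p^d}$ and $\C_t\rtimes\C_e\cong H\leq\GammaL_1(p^d)$, such that
\begin{enumerate}
\item $t=|H\cap\GL_1(p^d)|$ is a primitive prime divisor of $p^d-1$, and
\item either $e=1$, or $e$ is a prime divisor of $d$ and $t=(p^d-1)/(p^{d/e}-1)$.
\end{enumerate}
\end{theorem}

The proof in \cite{LV} starts, following \cite[Lemma 3.3]{MPS}, from the fact that such a group is $3/2$-transitive. It then runs through the four cases of Passman's classification \cite{Passman1,Passman2}, using \cite{MPS} for the Frobenius groups and \textsf{GAP} for the exceptional groups. The proof in Section~\ref{sec:main} needs none of this. A minimal normal subgroup $T$ of the stabiliser $H$ has the same orbits on $V$ as $H$. This one fact makes $T$ irreducible, so that it spans the field $\FF_{p^d}$, and it also forces the formula for $t$.

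The individual ingredients are known. Irreducibility of the socle of $H$ is used for insoluble groups in \cite[Section 2]{BL}, where it is credited to \cite[Lemma 3.2]{MPS}. That irreducibility passes to a subgroup with the same orbits is also recorded in \cite[Section 2]{PR}. The passage from an irreducible abelian normal subgroup to $\GammaL_1(p^d)$ is classical \cite[II.3.11]{Huppert}, and the final calculation is a form of \cite[Proposition 2.2]{LV} and \cite[Lemma 2.7]{GLP}. Our contribution is to observe that these steps suffice. All of them are proved below.

Our second aim concerns the application given in \cite{LV}. A \emph{linear space} consists of a set of points and a family of subsets of size at least two, called lines, with exactly one line through any two points. It is \emph{regular} if the lines have a common size, and \emph{nontrivial} if there is more than one line and no line has size two. A linear space \emph{refines} another on the same points if each line of the first lies inside a line of the second. For an extremely primitive group $G$, the fixed point sets of the two-point stabilisers are the lines of a linear space $\LS(G)$; see Section~\ref{sec:lines}.

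\begin{theorem}[{\cite[Theorem 1.2]{LV}}]\label{theo:spaces}
Suppose that $G$ is a group of automorphisms of a nontrivial regular linear space $S$ and is extremely primitive on points. Then we are in one of the following cases:
\begin{enumerate}
\item\label{case:psl} $G=\PSL_2(q)$, where $q+1=2^{2^n}+1$ is a Fermat prime, a point stabiliser is $\D_{2(q+1)}$, and $S$ refines $\LS(G)$;
\item\label{case:e2} $G$ is a group from Theorem~\ref{theo:main} with $e\geq 2$, and $S$ refines $\LS(G)$;
\item\label{case:e1} $G$ is a group from Theorem~\ref{theo:main} with $e=1$.
\end{enumerate}
\end{theorem}

Like the original, our proof of Theorem~\ref{theo:spaces} quotes the classification of the insoluble extremely primitive groups, and so depends on the classification of finite simple groups. It dispenses with the results of Guan and Zhou~\cite{GZ} and with the orbit computations in \cite{LV}. The proof of Theorem~\ref{theo:main} is independent of this material.

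\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

We identify $\GL_1(p^d)$ with $\FF_{p^d}^\times$, so that $\GammaL_1(p^d)=\FF_{p^d}^\times\rtimes\Aut(\FF_{p^d})$. Two textbook facts will be used. First, every soluble primitive group has the form $V\rtimes H$ with $V=\FF_p^d$ and $H\leq\GL(V)$, and a group of this form is primitive exactly when $H$ is irreducible. Second, if $T\leq\FF_{p^d}^\times$ has prime order $t$, then the degree of $\FF_p[T]$ over $\FF_p$ is the order of $p$ modulo $t$. Hence
\begin{equation}\label{eq:ppd}
\FF_p[T]=\FF_{p^d}\quad\Longleftrightarrow\quad t\text{ is a primitive prime divisor of }p^d-1.
\end{equation}

\subsection{The conditions are necessary}

Let $G=V\rtimes H$ be soluble and extremely primitive, with $V=\FF_p^d$. As $G$ is not regular, $H$ has a minimal normal subgroup $T$, and $T$ is elementary abelian. The fixed space of $T$ is a proper $H$-invariant subspace of $V$, so it is zero. Thus, for $v\neq 0$, the maximal subgroup $H_v$ does not contain $T$. It follows that $H=H_vT$, and therefore
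\begin{equation}\label{eq:orbits}
\text{$H$ and $T$ have the same orbits on $V$.}
\end{equation}

By \eqref{eq:orbits}, every $T$-invariant subspace is $H$-invariant, so $T$ is irreducible. Since $T$ is abelian, Schur's lemma shows that the subalgebra $F=\FF_p[T]$ of $\End(V)$ is a field. By irreducibility, $V$ has dimension one over $F$, so $F\cong\FF_{p^d}$. The elementary abelian group $T\leq F^\times$ is cyclic, and so it has prime order $t$. By \eqref{eq:ppd}, $t$ is a primitive prime divisor of $p^d-1$.

Fix $v\neq 0$, put $E=H_v$, and identify $F$ with $V$ by $x\mapsto vx$. Each $h\in E$ normalises $T$, so $x\mapsto h^{-1}xh$ is an automorphism of $F$. Since $(vx)h=v(h^{-1}xh)$, this automorphism is the action of $h$ on $V=F$. Thus $E\leq\Aut(F)$, which gives
\[
H=T\rtimes E\leq\GammaL_1(p^d)\qquad\text{and}\qquad H\cap F^\times=T.
\]
Moreover, $e=|E|$ divides $d$, and $E$ is generated by $x\mapsto x^q$, where $q=p^{d/e}$.

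By \eqref{eq:orbits} again, $x^q\in xT$ for all $x\in F^\times$. So $T$ contains the group of $(q-1)$th powers in $F^\times$, which has order $(q^e-1)/(q-1)$. Suppose that $e>1$. Then this group is nontrivial and hence equals $T$, so
\[
t=\frac{q^e-1}{q-1}=\frac{p^d-1}{p^{d/e}-1}.
\]
Finally, $e$ is prime, because a divisor $f$ of $e$ with $1<f<e$ would give a divisor $(q^f-1)/(q-1)$ of $t$ lying strictly between $1$ and $t$.

\subsection{The conditions are sufficient}

Let $G=V\rtimes H$ be as in the statement, and put $F=\FF_{p^d}$ and $T=H\cap F^\times$. By \eqref{eq:ppd}, every $T$-invariant subspace of $V$ is an $F$-subspace. So $H$ is irreducible and $G$ is primitive. Clearly $G$ is soluble and not regular. The nontrivial orbits of $T$ are its cosets in $F^\times$, which have prime size $t$. A transitive group of prime degree is primitive, so it is enough to show that $H$ preserves each of these cosets.

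If $e=1$, then $H=T$ and we are done. Otherwise, put $q=p^{d/e}$. Then $t=(q^e-1)/(q-1)$, so $T$ is the group of $(q-1)$th powers in $F^\times$. As $H/T$ embeds in $\Aut(F)$ and has order $e$, the group $H$ is generated by $T$ and a map $h\colon x\mapsto ax^q$ with $a\in F^\times$. The element $h^e$ is multiplication by $a^{1+q+\dots+q^{e-1}}=a^t$, so $a^t\in T$. Also $(a^t)^{q-1}=1$, while $t$ does not divide $q-1$, being a primitive prime divisor. Hence $a^t=1$, that is, $a\in T$. Therefore $ax^q=x\cdot ax^{q-1}\in xT$ for every $x\in F^\times$, and Theorem~\ref{theo:main} is proved.\qed

\section{Line stabilisers and the linear space $\LS(G)$}\label{sec:lines}

Let $G$ be extremely primitive and let $u,v$ be distinct points. Then $G_{uv}$ is a maximal subgroup of both $G_u$ and $G_v$. By a theorem of Manning \cite[Corollary I, p.~821]{Manning}, $G_u$ is faithful on each of its nontrivial orbits, so $G_{uv}$ is core-free in $G_u$.

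Write $\Lambda_{uv}$ for the set of fixed points of $G_{uv}$. If $x\in\Lambda_{uv}\setminus\{u\}$, then $G_{uv}\leq G_{ux}<G_u$, and so $G_{uv}=G_{ux}$. Repeating the argument at $x$ gives $G_{uv}=G_{xy}$ for all distinct $x,y\in\Lambda_{uv}$. The sets $\Lambda_{uv}$ are therefore the lines of a linear space. This is the space $\LS(G)$ of \cite[Definition 3.1]{LV}.

For the rest of this section, \emph{$S$ is a nontrivial regular linear space with lines of size $k$, the group $G\leq\Aut(S)$ is extremely primitive on points, and a point stabiliser does not have prime order}. We write $G_\ell$ for the setwise stabiliser of a line $\ell$. The next result says that $(S,G)$ is transverse in the sense of \cite{LV}, where this is checked family by family. Its opening dichotomy is a form of \cite[Lemma 2.6]{GZ}.

\begin{proposition}\label{prop:line}
If $u,v$ are distinct points on a line $\ell$, then $G_u\cap G_\ell=G_{uv}$, and this group fixes $\ell$ pointwise. In particular, $S$ refines $\LS(G)$.
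\end{proposition}

\begin{proof}
We have $G_{uw}\leq G_u\cap G_\ell\leq G_u$ for every $w\in\ell\setminus\{u\}$. If $G_u\not\leq G_\ell$, then maximality gives $G_u\cap G_\ell=G_{uw}$ for all such $w$, and the result follows.

Suppose instead that $G_u\leq G_\ell$. Since $G$ is transitive on points, $G_\ell\neq G$, and so $G_\ell=G_u$. Then $G_v\not\leq G_\ell$, and the previous paragraph applies with $u$ and $v$ interchanged. It shows that $G_{uv}$ is the pointwise stabiliser of $\ell$, which is normal in $G_\ell=G_u$. As $G_{uv}$ is core-free and maximal in $G_u$, it is trivial and $|G_u|$ is prime, contrary to our assumption.
\end{proof}

We draw three numerical consequences. An argument like the one for (\ref{count:sub}) is applied to the deleted permutation modules in \cite[Section 4.2]{LV}.

\begin{lemma}\label{lemma:count}
Let $u$ be a point.
\begin{enumerate}
\item\label{count:even} If $|G|$ is even, then $k\geq 4$.
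\item\label{count:sub} Every nontrivial subdegree of $G$ occurs at least $k-1$ times.
\item\label{count:ab} If $B\leq A\leq G_u$ and $A$ is abelian, then $(k-1)|A:B|$ divides the number of points $v\neq u$ with $A_v=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
An involution interchanges two points, and so acts nontrivially on the line through them. By Proposition~\ref{prop:line}, it fixes no point of that line. Thus $k$ is even, and (\ref{count:even}) follows.

Let $v\neq u$, and let $\ell$ be the line through $u$ and $v$. The $k-1$ points of $\ell\setminus\{u\}$ have the same stabiliser in $G_u$. An element of $G_u$ that maps one of them to another preserves $\ell$, and so fixes $\ell$ pointwise. Hence these points lie in distinct $G_u$-orbits of equal length, proving (\ref{count:sub}).

In the same notation, $A_v=A_\ell$. So the number in (\ref{count:ab}) is $k-1$ times the number of lines through $u$ whose stabiliser in $A$ is $B$. The abelian group $A$ permutes these lines in orbits of length $|A:B|$.
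\end{proof}

The last lemma of this section will dispose of all the insoluble affine groups, without any knowledge of the modules or their orbits.

\begin{lemma}\label{lemma:affine}
Suppose that $G=V\rtimes H$ with $V=\FF_2^d$.
\begin{enumerate}
\item\label{aff:rank} If $H$ has a subgroup isomorphic to $\C_3^m$, then $d\geq 6m$.
\item\label{aff:nine} If $H$ has an element of order $9$, then $d\neq 8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a line through $0$. For $0\neq v\in\ell$, translation by $v$ interchanges $0$ and $v$, so it preserves $\ell$. Hence $\ell$ is a subspace, and $k-1\in\{3,7,15,\dots\}$. For $X\leq H$, write $V^X$ for the fixed space of $X$.

Let $\C_3^m\cong A\leq H$, and use Maschke's theorem to write $V$ as a direct sum of irreducible $A$-modules. The kernel of each nontrivial summand has index $3$ in $A$. As $A$ is faithful, at least $m$ different kernels of index $3$ occur. Let $B$ be one of them, let $W$ be the sum of the summands with kernel $B$, and put $w=\dim W$. Then $V^B=V^A\oplus W$, so exactly $|V^A|(2^w-1)$ vectors have stabiliser $B$ in $A$. By Lemma~\ref{lemma:count}~(\ref{count:ab}), the odd number $3(k-1)\in\{9,21,45,\dots\}$ divides $2^w-1$. This forces $w\geq 6$, and summing over $B$ gives (\ref{aff:rank}).

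Now suppose that $d=8$ and that $A=\langle h\rangle\leq H$ has order $9$. The vectors with trivial stabiliser in $A$ are those outside the fixed space of $h^3$. If this space has codimension $w$, then $1\leq w\leq 8$, and Lemma~\ref{lemma:count}~(\ref{count:ab}) shows that $9(k-1)$ divides $2^w-1$. Hence $w=6$ and $k-1=7$. But the lines through $0$ partition the $255$ nonzero vectors into sets of size $k-1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theo:spaces}}

We quote the classification of the insoluble extremely primitive groups in the following weakened form. The error corrected in \cite{LV} concerns only the soluble groups and does not affect it.

\begin{theorem}[{\cite[Theorem 1]{BL}, \cite[Table 1 and Remark 1]{BT}}]\label{theo:insoluble}
Let $G$ be an insoluble extremely primitive group with point stabiliser $H$. Then $|G|$ is even, $|H|$ is not prime, and one of the following holds:
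\begin{enumerate}
\item\label{ins:rank} $G$ has rank at most $3$;
\item\label{ins:alt} $G=\Alt_{2s}$ or $\Sym_{2s}$ with $s$ odd, acting with rank $(s+1)/2$ on the partitions of a $2s$-set into two $s$-sets;
\item\label{ins:co} $G=\mathrm{Co}_2$, with nontrivial subdegrees $275$, $2025$, $7128$, $15400$ and $22275$;
\item\label{ins:psl} $G=\PSL_2(q)$ and $H=\D_{2(q+1)}$, where $q+1$ is a Fermat prime;
\item\label{ins:17} $G=\FF_2^8\rtimes H$ with $H=\PSL_2(17)$;
\item\label{ins:aff} $G=\FF_2^d\rtimes H$, and $H$ has a subgroup $L$ with $(L,d)$ as in Table~\ref{tab:affine}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$L$ & $d$ & $m$\\
\midrule
$\PSL_d(2)$, $\Sp_d(2)$ & $d\geq 3$ & $\lfloor d/2\rfloor$\\
$\Omega^{\pm}_d(2)$ & $d\geq 6$ & $d/2-1$\\
$\Alt_n$ with $n\geq 5$ & $d\leq n-1$ & $\lfloor n/3\rfloor$\\
$\PSU_3(3)$, $\Sp_6(2)$, $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{M}_{23}$, $\mathrm{M}_{24}$ & $d\leq 11$ & $2$\\
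$\mathrm{Co}_3$, $\mathrm{Co}_1$ & $d\leq 24$ & $5$\\
\bottomrule
\end{tabular}
\medskip
\caption{Affine groups, with an integer $m$ such that $\C_3^m\leq L$.}\label{tab:affine}
\end{table}

Let $S$ and $G$ be as in Theorem~\ref{theo:spaces}, and let $H$ be a point stabiliser. If $G$ is soluble, then Theorem~\ref{theo:main} applies. When $e=1$ we are in case (\ref{case:e1}). When $e\geq 2$, the order $|H|=te$ is not prime, and Proposition~\ref{prop:line} puts us in case (\ref{case:e2}).

Now let $G$ be insoluble. Then $|H|$ is not prime, so the results of Section~\ref{sec:lines} are available. In particular, $S$ refines $\LS(G)$. To reach case (\ref{case:psl}), it remains to exclude every part of Theorem~\ref{theo:insoluble} other than (\ref{ins:psl}).

\subsection{Groups in Theorem~\ref{theo:insoluble} (\ref{ins:rank})--(\ref{ins:co})}

By Lemma~\ref{lemma:count}~(\ref{count:even}) and (\ref{count:sub}), each nontrivial subdegree occurs at least three times. This rules out (\ref{ins:rank}) and (\ref{ins:co}). In (\ref{ins:alt}), the nontrivial subdegrees are $\binom{s}{i}^2$ for $1\leq i\leq (s-1)/2$. These are distinct, so this part is ruled out too.

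\subsection{Groups in Theorem~\ref{theo:insoluble} (\ref{ins:17}) and (\ref{ins:aff})}

The group $\PSL_2(17)$ has an element of order $9$, so Lemma~\ref{lemma:affine}~(\ref{aff:nine}) excludes (\ref{ins:17}).

In each row of Table~\ref{tab:affine}, the group $L$ contains $\C_3^m$. Indeed, the groups in the first row contain a direct product of $m$ copies of $\SL_2(2)$. In the second row, $\mathrm{O}^\pm_d(2)$ contains a direct product of $m$ copies of $\mathrm{O}_2^-(2)\cong\Sym_3$, and its elements of order $3$ lie in $L$. In the third row we take $m$ disjoint $3$-cycles. The groups in the fourth row have noncyclic Sylow $3$-subgroups, and $\C_3^5<\mathrm{Co}_3<\mathrm{Co}_1$; see \cite{ATLAS}. Every row has $d<6m$, so Lemma~\ref{lemma:affine}~(\ref{aff:rank}) excludes (\ref{ins:aff}). This proves Theorem~\ref{theo:spaces}.\qed

\begin{thebibliography}{99}

\bibitem{BL}
T.~C. Burness and M.~Lee.
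On the classification of extremely primitive affine groups.
{\em Israel J. Math.}, 255:265--282, 2023. arXiv:2107.04302.

\bibitem{BPS1}
T.~C. Burness, C.~E. Praeger, and \'A.~Seress.
Extremely primitive classical groups.
{\em J. Pure Appl. Algebra}, 216(7):1580--1610, 2012.

\bibitem{BPS2}
T.~C. Burness, C.~E. Praeger, and \'A.~Seress.
Extremely primitive sporadic and alternating groups.
{\em Bull. Lond. Math. Soc.}, 44(6):1147--1154, 2012.

\bibitem{BT2}
T.~C. Burness and A.~R. Thomas.
A note on extremely primitive affine groups.
{\em Arch. Math. (Basel)}, 116(2):141--152, 2021.

\bibitem{BT}
T.~C. Burness and A.~R. Thomas.
The classification of extremely primitive groups.
{\em Int. Math. Res. Not. IMRN}, (13):10148--10248, 2022. arXiv:2005.11553.

\bibitem{ATLAS}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
{\em Atlas of Finite Groups}.
Oxford University Press, 1985.

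\bibitem{GLP}
M.~Giudici, M.~W. Liebeck, C.~E. Praeger, J.~Saxl, and P.~H. Tiep.
Arithmetic results on orbits of linear groups.
{\em Trans. Amer. Math. Soc.}, 368(4):2415--2467, 2016.

\bibitem{GZ}
H.~Guan and S.~Zhou.
Extremely primitive groups and linear spaces.
{\em Czechoslovak Math. J.}, 66(2):445--455, 2016.

\bibitem{Huppert}
B.~Huppert.
{\em Endliche Gruppen I}.
Springer, Berlin, 1967.

\bibitem{LV}
M.~Lee and G.~Verret.
Extremely primitive groups and linear spaces.
{\em Des. Codes Cryptogr.}, 91(10):3227--3240, 2023. Numbering follows arXiv:2211.02198.

\bibitem{MPS}
A.~Mann, C.~E. Praeger, and \'A.~Seress.
Extremely primitive groups.
{\em Groups Geom. Dyn.}, 1(4):623--660, 2007.

\bibitem{Manning}
W.~A. Manning.
Simply transitive primitive groups.
{\em Trans. Amer. Math. Soc.}, 29(4):815--825, 1927.

\bibitem{PR}
C.~Parker and B.~G. Rodrigues.
Quasisimple groups with a proper subgroup having the same vector orbits in characteristic $2$.
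arXiv:2606.00589, 2026.

\bibitem{Passman1}
D.~S. Passman.
Solvable $3/2$-transitive permutation groups.
{\em J. Algebra}, 7:192--207, 1967.

\bibitem{Passman2}
D.~S. Passman.
Exceptional $3/2$-transitive permutation groups.
{\em Pacific J. Math.}, 29:669--713, 1969.

\end{thebibliography}

\end{document}
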